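\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbR{{\mathbb R}}
\def\bbN{{\mathbb N}}
\def\calB{{\mathcal B}}
\def\calM{{\mathcal M}}
\def\bfn{{\mathbf n}}
\def\ttOmega{{\tt \Omega}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Fibers of $k$-trees and Bottman's polytopality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bottman's conjecture that every $2$-associahedron is the face
poset of a convex polytope. We prove the same for the categorical
$k$-associahedra of Backman, Bottman and Poliakova, for every $k$.

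In {\bf Part~1} we describe these posets by fibers in the operadic
category of $k$-trees, and realize them by complete fans whose
coordinates split along fibers. In {\bf Part~2} we show that these fans
are normal fans of rational polytopes, and that the moduli spaces of
witch curves are homeomorphic to the polytopes, with strata going to
faces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In~\cite{B1} Bottman attached a poset $W_\bfn$, the
\emph{$2$-associahedron}, to each nonzero vector
$\bfn=(n_1,\dots,n_r)\in\bbN^r$. It lists the degenerations of $r$
vertical lines in the plane with $n_i$ marked points on the $i$th line.
These posets are the combinatorial basis of $(A_\infty,2)$-categories
and of functoriality for Fukaya categories~\cite{AB,BC}. They include
the associahedra and the multiplihedra, both of which are convex
polytopes~\cite{Loday,Forcey}. Bottman proved that $W_\bfn$ is an
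abstract polytope, and conjectured that it is always the face poset of a
convex one. Two features make this difficult. The faces are fiber
products, so the expected polytopes are not simple in general. Also,
points on different lines can pass each other, so there is no fixed
order in which they collide.

Bottman and Mavrides showed that $W_\bfn$ is Eulerian~\cite{BMa}.
Backman, Bottman and Poliakova~\cite{BBP} extended the definition to
\emph{categorical $k$-associahedra} $W_T$, indexed by trees $T$ of
height $k$. They realized each $W_T$ by a complete fan, the velocity
fan, and obtained polytopes for the subclass of concentrated trees. To
our knowledge these are the strongest earlier results. Our
{\bf main goal} is to prove that $W_T$ is the face poset of a rational
convex polytope $P_T$ for every $T$ (Theorem~\ref{main}). The case $k=2$
is Bottman's conjecture.

Our {\bf second goal} is the geometric form of this statement. The poset
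$W_\bfn$ indexes the strata of a compact moduli space of witch
curves~\cite{B2}. We construct an explicit homeomorphism from this space
to the polytope which takes strata to open faces
(Corollary~\ref{witch}). In particular, the moduli space is a closed
ball.

We describe $W_T$ in the language of the operadic categories of Batanin and
Markl~\cite{BM}: one regards the fibers of morphisms as the basic
structure of a category. In their operadic category $\ttOmega_k$ of $k$-trees,
the fibers of surjections are exactly the kind of bracket from which
$W_T$ is built. Our linear coordinates are compatible with
fibers. The coordinate of a vertex, which we call its \emph{score}, is
the sum of its score inside a fiber and of a term that does not see the
inside of that fiber. This lets us recover a bracketing from the outside
in, and each step is the maximum of finitely many linear forms.
Convexity follows.

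The use of metric bracketings, and the plan of mapping them to a vector
space by adding up velocities, are due to~\cite{BBP}. Our velocities are
different, and so is our fan, already for the pentagon. They are the
velocities of sticky particles with conserved momentum, cf.~\cite{BG}.
Splitting a cluster along a tight cut is modeled on Fujishige's
decomposition of polymatroids~\cite{Fuj}, and combining partially convex
functions with rapidly decreasing weights is the usual way of refining
regular subdivisions~\cite{DRS}. No results of these papers are used in
the proofs.

\section*{Plan of the paper}

{\bf Part~1} is combinatorial. Section~\ref{sec:brackets} recalls
$k$-trees and defines $W_T$. In Section~\ref{sec:histories} we identify
metric bracketings with one-parameter families of morphisms in
$\ttOmega_k$. In Section~\ref{sec:scores} we prove that scores identify
the set of these families with a vector space, and derive the formula
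for the birth time of a bracket on which the rest depends.

{\bf Part~2} contains the applications. The polytopes are constructed in
Section~\ref{sec:polytopes}. In Section~\ref{sec:witch} we replace the
piecewise linear score by an analytic one and compare the polytopes with
the moduli spaces.

\section*{Conventions}

Faces of polytopes are nonempty. The cones of a fan may share a linear
subspace. A \emph{wall} of a complete fan is a cone of codimension one.
The number of elements of a set $A$ is $\#A$, and $\sgn(0)=0$. For
elements $p,q$ of a linearly ordered set, $\sgn(p-q)$ is $1$ if $p>q$
and $-1$ if $p<q$.

\part{Fibers of $k$-trees and the score fan}

\section{Brackets as fibers}\label{sec:brackets}

\subsection{The category of $k$-trees}
We follow~\cite{Bat,BM}. A \emph{$k$-tree} $T$ is a chain
\[
T_k\longrightarrow T_{k-1}\longrightarrow\cdots\longrightarrow T_0=\{*\}
\]
of order-preserving maps of finite ordinals. Elements of $T_j$ are
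\emph{vertices of height $j$}. The image $\bar p\in T_{j-1}$ of
$p\in T_j$ is the \emph{base} of $p$. Distinct vertices with the same
base are \emph{siblings}. We always assume that $T_k\neq\emptyset$. The
tree is \emph{linear} if each $T_j$ has one element, and $T_{\le j}$
denotes its truncation at height~$j$.

A morphism $f:T\to S$ in $\ttOmega_k$ is a family of maps $T_j\to S_j$
that commute with taking bases and weakly preserve the order of
siblings. Its \emph{fiber} over $w\in S_j$ is the $j$-tree formed by the
preimages of $w$ and of all its iterated bases. The operadic structure
of~\cite{BM} uses the fibers over vertices of height $k$. We need fibers
of all heights.

\begin{example}\label{ex:Tn}
For $\bfn\in\bbN^r\setminus\{0\}$ let $T_\bfn$ be the $2$-tree with $r$
vertices of height one, the $i$th of which is the base of $n_i$
vertices. Think of these as lines and as points on the lines. A
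surjection $T_\bfn\to S$ records which lines have merged, which points
have merged, and in what order the resulting points lie on each
resulting line.
\end{example}

\subsection{Bracketings}
Fix a $k$-tree $T$. A \emph{bracket of height $j$} is a set $B$ of
vertices of height at most $j$ which contains a vertex of height $j$, is
closed under taking bases, and meets each ordered set of siblings in an
interval. Fibers of surjections $T\to S$ are brackets.

The \emph{top} of $B$ is $|B|:=B\cap T_j$. If $j\ge1$, we put
$\pi B:=B\setminus|B|$ and say that $B$ \emph{lies over} $\pi B$. The
smallest bracket $[p]$ containing a vertex $p$ is called a \emph{path}.
The brackets $T_{\le j}$ are called \emph{maximal}.

\begin{definition}\label{def:bracketing}
A \emph{bracketing} of $T$ is a set $\calB$ of brackets, called its
\emph{members}, together with a strict partial order $<$ on
$\calB_C:=\{B\in\calB\ |\ \pi B=C\}$ for each member $C$, subject to
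the following axioms.
\begin{itemize}
\item[(B1)] All paths and all maximal brackets are members, and $\calB$
is closed under~$\pi$.
\item[(B2)] If the tops of two members meet, then one member contains
the other.
\item[(B3)] Let $C$ be a member. Each vertex $p$ with $\bar p\in|C|$
lies in some element of $\calB_C$. If $B\in\calB_C$ strictly contains
an element of $\calB_C$, then each $p\in|B|$ lies in an element of
$\calB_C$ strictly contained in $B$.
\item[(B4)] Two elements of $\calB_C$ are comparable under $<$ if and
only if their tops are disjoint. If $p<q$ are siblings, then $[p]<[q]$.
If $B<B'$, and $D\subset B$, $D'\subset B'$ are members of the same
height as $B$ with $\pi D=\pi D'$, then $D<D'$.
\end{itemize}
We write $\calB'\subset\calB$ if each member of $\calB'$ is a member of
$\calB$ and the orders agree. The poset $W_T$ is the set of bracketings,
ordered by reverse inclusion.
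\end{definition}

For $T=T_\bfn$ this is the description of $W_\bfn$ by $2$-bracketings
in~\cite{B1}. For general $T$ it is the categorical $k$-associahedron
of~\cite{BBP}. The largest element of $W_T$ is the bracketing $\calB_0$
consisting of the paths and the maximal brackets.

By (B2), the members whose top contains a given vertex $p$ form a chain,
which starts at $[p]$ and ends at a maximal bracket. So a non-maximal
member $D$ has a \emph{parent} $D^+$, the smallest member of the same
height strictly containing it, and we call $D$ a \emph{child} of $D^+$.
If a member is not a path, the tops of its children partition its top.

A member $B$ that is not a path is \emph{free} if it strictly contains
another element of $\calB_{\pi B}$, and \emph{bound} otherwise. By (B3),
the smallest element of $\calB_C$ containing a given vertex is a path or
is bound.

\begin{lemma}\label{children}
Let $B$ be a member which is not a path, and let $C=\pi B$.
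\begin{itemize}
\item[(i)] If $B$ is free, it has at least two children, and they all
lie over $C$.
\item[(ii)] If $B$ is bound, then $C$ is not a path, and the child of
$B$ containing $p\in|B|$ lies over the child of $C$ containing $\bar p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the child containing $p\in|B|$. In case (i), axiom (B3) gives
$D'\in\calB_C$ with $p\in D'\subsetneq B$. Then $D'\subset D\subset B$,
so $\pi D=C$. Hence $|D|\ne|B|$, and there is another child.

In case (ii), $C$ is not a path, since otherwise $[p]$ would be a
smaller element of $\calB_C$. Let $C'$ be the child of $C$ containing
$\bar p$. As $B$ is bound, $\pi D\subsetneq C$, so $\pi D\subset C'$. By
(B3) some $D'\in\calB_{C'}$ contains $p$. It cannot contain $B$, so
$D'\subset D$ by (B2). Thus $\pi D=C'$.
\end{proof}

The children of a member are partially ordered by $<$; two distinct
children are comparable exactly when they lie over the same bracket. For
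distinct $p,q\in T_j$, let $B_{pq}$ be the smallest member of height $j$
containing both. Let $D\ni p$ and $D'\ni q$ be its children, and put
\[
\sigma_{pq}:=
\begin{cases}
1&\text{if } D>D',\\
-1&\text{if } D<D',\\
0&\text{if } \pi D\ne\pi D'.
\end{cases}
\]
By Lemma~\ref{children},
\begin{equation}\label{eq:zero}
\sigma_{pq}=0\quad\Longrightarrow\quad
\bar p\neq\bar q,\quad B_{pq}\text{ is bound},\quad
\pi B_{pq}=B_{\bar p\bar q}.
\end{equation}

\begin{lemma}\label{signs}
Let $E,E'\in\calB_C$, $E>E'$, $p\in|E|$ and $q\in|E'|$. Then
$\sigma_{pq}=1$. In particular, $\sigma_{pq}=\sgn(p-q)$ for siblings,
and a bracketing is determined by its members and the orders on their
sets of children.
\end{lemma}

\begin{proof}
With $D,D'$ as above, (B2) gives $E\subset D$ and $E'\subset D'$. So
$\pi D$ and $\pi D'$ both contain $C$, and they are equal by
Lemma~\ref{children}. Thus $D$ and $D'$ are comparable, and $D>D'$ by
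(B4).
\end{proof}

\section{Histories}\label{sec:histories}

In this section we show that a bracketing, together with birth times for
its members, is the same thing as a monotone family of quotients of $T$.

\begin{definition}
A \emph{history} of $T$ is a family of surjective morphisms
$f_t:T\to T^t$ in $\ttOmega_k$, $t\in\bbR$, such that
\begin{itemize}
\item[(i)] $f_{t'}$ factors through $f_t$ in $\ttOmega_k$ whenever
$t\le t'$,
\item[(ii)] $f_{t'}=f_t$ for all $t'\ge t$ sufficiently close to $t$, and
\item[(iii)] $f_t$ is the identity for $t\ll0$, and $T^t$ is linear for
$t\gg0$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{timing} of a bracketing $\calB$ is a real function $\beta$ on
the members that are not paths, such that
\begin{itemize}
\item[(T1)] $\beta(B)\le\beta(B^+)$ if $B$ is not maximal, and
\item[(T2)] $\beta(B)=\beta(\pi B)$ if $B$ is bound.
\end{itemize}
It is \emph{strict} if all inequalities (T1) are strict. The timings
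form a polyhedral cone $\overline K(\calB)$, and $K(\calB)$ is the set
of strict ones.
\end{definition}

We put $\beta(B):=-\infty$ if $B$ is a path, and $\beta(B^+):=+\infty$
if $B$ is maximal. A member $B$ is \emph{alive} at time $t$ if
$\beta(B)\le t<\beta(B^+)$.

\begin{lemma}\label{alive}
For each timing and each member $B$ of positive height,
\begin{equation}\label{eq:life}
\beta(\pi B)\le\beta(B)\quad\text{and}\quad
\beta(B^+)\le\beta\big((\pi B)^+\big).
\end{equation}
The first inequality is strict if $B$ is free and $\beta$ is strict. The
members alive at time $t$ are the fibers of a surjection $f_t:T\to T^t$,
and these surjections form a history.
\end{lemma}

\begin{proof}
Let $C=\pi B$. The member $B$ contains an element $B_0\in\calB_C$ which
is bound or a path. In both cases $\beta(B_0)=\beta(C)$. This gives the
first inequality and the claim on strictness. The second inequality is
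trivial if $C$ is maximal. Otherwise let $B_1$ be the largest element of
$\calB_C$ containing $B$. By Lemma~\ref{children}, $B_1^+$ is bound and
lies over $C^+$. So $\beta(B^+)\le\beta(B_1^+)=\beta(C^+)$.

Each vertex lies in the top of exactly one member alive at time $t$.
By~\eqref{eq:life}, $\pi B$ is alive whenever $B$ is. The members alive
at time $t$ are therefore the vertices of a $k$-tree $T^t$, with base
map $\pi$ and with siblings ordered by $<$. Let $f_t$ send a vertex to
the live member whose top contains it. Its fiber over $B$ is $B$. By
(B4), $f_t$ and the induced maps $T^t\to T^{t'}$ weakly preserve the
order of siblings. The other conditions on a history are clear.
\end{proof}

\begin{proposition}\label{histories}
Lemma~\ref{alive} gives a bijection between pairs $(\calB,\beta)$ with
$\beta\in K(\calB)$ and histories of $T$.
\end{proposition}

\begin{proof}
Given a history, let $\calB$ be the set of all fibers of all $f_t$. The
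fiber over $f_t(p)$ grows with $t$, from $[p]$ to a maximal bracket, and
it lies over the fiber over $f_t(\bar p)$. This gives (B1) and (B2).
Each member $B$ is a fiber during an interval of time
$[\beta(B),\beta(B^+))$, its \emph{life}, which defines a function
$\beta$ satisfying (T1) strictly.

The elements of $\calB_C$ are the fibers over the vertices $f_t(p)$,
where $\bar p\in|C|$ and $t$ runs through the life of $C$. The minimal
ones occur at the beginning of that life (at $t\ll0$ if $C$ is a path).
This gives (T2) and the first half of (B3). If $B'\subsetneq B$ are in
$\calB_C$, choose $t$ in the life of $B'$. The fibers over $f_t(p)$,
$p\in|B|$, then lie over $C$ and are strictly contained in $B$. This is
the second half of (B3).

At the beginning of the life of $C$, the vertices $p$ with
$\bar p\in|C|$ map to one ordered set of siblings. The top of each
element of $\calB_C$ is the preimage of an interval in this set, because
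the later maps are weakly monotone on it. Order elements with disjoint
tops as their intervals are ordered. Axiom (B4) holds because $f_t$ and
the maps $T^t\to T^{t'}$ weakly preserve the order of siblings. The two
constructions are inverse to each other by their definitions and (B4).
\end{proof}

For any bracket $I$ of $T$ which is not a path, let $\tau_I$ be the
first time at which $I$ is contained in a fiber of the same height. This
is a function of the history. If the history comes from a timing $\beta$
of $\calB$, strict or not, then
\begin{equation}\label{eq:tau}
\tau_I=\beta(\hat I),
\end{equation}
where $\hat I$ is the smallest member of $\calB$ of the same height that
contains $I$. In particular, distinct timings of $\calB$ have distinct
histories.

\begin{proposition}\label{faces}
The set $K(\calB)$ is nonempty, and hence is the relative interior of
$\overline K(\calB)$. When timings are identified with their histories,
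the relatively open faces of $\overline K(\calB)$ are exactly the sets
$K(\calB')$ with $\calB'\subset\calB$.
\end{proposition}

\begin{proof}
We construct a strict timing by induction on the height. Over a member
$C$, give the bound members the time $\beta(C)$. Give the free members
times in the open interval $(\beta(C),\beta(C^+))$, strictly increasing
with inclusion. The parent of a member over $C$ is either free over $C$
or bound over $C^+$, so (T1) holds strictly.

A relatively open face of $\overline K(\calB)$ is specified by the set
of members with $\beta(B)<\beta(B^+)$. These are the fibers of the
history of $\beta$. By Proposition~\ref{histories} and (B4), they form a
bracketing $\calB'\subset\calB$, and the face is contained in
$K(\calB')$.

Conversely, let $\calB'\subset\calB$ and $\beta'\in K(\calB')$. Put
$\beta(B):=\beta'(\hat B)$, where the hat now refers to $\calB'$.
Condition (T1) is clear. To check (T2), let $B\in\calB$ be bound over
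$C$, and let $p\in|B|$. Let $E$ be the smallest element of
$\calB'_{\hat C}$ containing $p$; it is bound in $\calB'$. If
$E\subsetneq B$, then $\hat C=C$ and $B$ would be free. So $B\subset E$.
It follows that $\hat B\subset E$ and $\pi\hat B=\hat C$, whence
$\hat B=E$ and
\[
\beta(B)=\beta'(E)=\beta'(\hat C)=\beta(C).
\]
Thus $\beta$ is a timing of $\calB$ with the same history as $\beta'$.
It satisfies $\beta(B)<\beta(B^+)$ exactly for $B\in\calB'$.
\end{proof}

\section{Scores}\label{sec:scores}

Fix a history and distinct vertices $p,q\in T_j$. Put
\[
\epsilon_{pq}(t):=
\begin{cases}
\sgn\big(f_t(p)-f_t(q)\big)&\text{if $f_t(p)$ and $f_t(q)$ are siblings},\\
0&\text{otherwise.}
\end{cases}
\]
Let $b_{pq}$ be the first time at which $f_t(p)=f_t(q)$. If
$\bar p\ne\bar q$, put
\[
a_{pq}:=b_{\bar p\bar q},\qquad h_{pq}:=\int_\bbR\epsilon_{pq}(t)\,dt .
\]
If $p$ and $q$ are siblings, put $a_{pq}:=0$ and
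$h_{pq}:=\sgn(p-q)\,b_{pq}$. In both cases $h_{qp}=-h_{pq}$.

\begin{definition}
The \emph{score} of the history is the vector $y$ with coordinates
\[
y_p:=\sum_{q\in T_j\setminus\{p\}}h_{pq},\qquad p\in T_j,\quad 1\le j\le k .
\]
It belongs to the vector space
$V:=\{y\ |\ \sum_{p\in T_j}y_p=0\text{ for all }j\}$.
\end{definition}

Suppose the history comes from a timing $\beta$ of $\calB$. By
Lemma~\ref{signs} and~\eqref{eq:zero},
\begin{equation}\label{eq:h}
b_{pq}=\beta(B_{pq}),\qquad h_{pq}=\sigma_{pq}\,(b_{pq}-a_{pq}).
\end{equation}
So the score is linear on $\overline K(\calB)$. If $p$ and $q$ are not
siblings, then $a_{pq}\le b_{pq}$, with equality when $\sigma_{pq}=0$.
When $\sigma_{pq}\neq0$, the child $D\ni p$ of $B_{pq}$ lies over a
member containing $\bar p$ and $\bar q$, so~\eqref{eq:life} gives
\begin{equation}\label{eq:gap}
b_{pq}-a_{pq}\ \ge\ \beta(B_{pq})-\beta(D).
\end{equation}
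For strict $\beta$ the right side is positive.

\begin{theorem}\label{fan}
The score is a bijection from the set of histories of $T$ to $V$. The
images of the cones $\overline K(\calB)$ form a complete rational fan
$\Sigma_T$, whose poset of cones is opposite to $W_T$. Each function
$\tau_I$ is linear on every cone of $\Sigma_T$.
\end{theorem}

\begin{proof}
Fix a history of $T_{\le j-1}$ and a vector $(y_p)_{p\in T_j}$ with sum
zero. We show that exactly one extension to a history of $T_{\le j}$ has
these scores. The first assertion then follows by induction on $j$.

Say that $p,q\in T_j$ \emph{interact} at time $t$ if
$f_t(\bar p)=f_t(\bar q)$. This equivalence relation becomes coarser as
$t$ grows. Put $v_p:=\sum_q\sgn(p-q)$, summed over the siblings of $p$.
Consider continuous piecewise affine functions $u_p(t)$ such that
\begin{equation}\label{eq:flow}
\dot u_p(t)=-\sum_{q\text{ interacts with }p}\sgn\big(u_p(t)-u_q(t)\big),
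\qquad u_p(t)=y_p-tv_p\ \text{ for } t\ll0,
\end{equation}
where the dot is the right derivative. For $t\ll0$ the positions
$y_p-tv_p$ of siblings are in their given order, so the two conditions
are consistent.

The velocities stay constant until the interaction relation changes or
two interacting particles meet. Interacting particles at the same place
have the same velocity, and therefore stay together. Interacting
particles at different places approach each other with speed at least
$2$. So there are finitely many events, and~\eqref{eq:flow} has exactly
one solution. The sum of the $u_p$ is always zero, so eventually all
particles rest at~$0$.

Define $f_t$ on $T_j$ by identifying interacting particles at the same
place, and order the resulting siblings by position. This extends the
given history, and $\dot u_p=-\sum_q\epsilon_{pq}$. For $t\ll0$ we get
\[
y_p-tv_p=u_p(t)=\sum_q\int_t^\infty\epsilon_{pq}(s)\,ds=\sum_qh_{pq}-tv_p ,
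\]
so the extension has the required scores.

Conversely, take any extension with these scores, and put
$u_p(t):=\sum_q\int_t^\infty\epsilon_{pq}(s)\,ds$. Suppose $p$ and $q$
interact at time $t$. For $s\ge t$, the difference
$\sum_r\epsilon_{pr}(s)-\sum_r\epsilon_{qr}(s)$ has the sign of
$\epsilon_{pq}(s)$. That sign equals $\epsilon_{pq}(t)$ for a positive
length of time and then vanishes. Hence
$\sgn(u_p(t)-u_q(t))=\epsilon_{pq}(t)$. So $u$ solves~\eqref{eq:flow},
and the extension is the one constructed above.

The score is thus linear and injective on each $\overline K(\calB)$. By
Proposition~\ref{histories} the images of the relative interiors
partition $V$, and by Proposition~\ref{faces} the faces of the image of
$\overline K(\calB)$ are the images of the $\overline K(\calB')$ with
$\calB'\subset\calB$. So the images form a complete fan with the stated
poset. The last assertion is~\eqref{eq:tau}.
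\end{proof}

From now on we identify histories with points of $V$.

\begin{example}\label{ex:octagon}
Let $T=T_{(2,1)}$, with points $p<p'$ on the first line and $q$ on the
second. Translate time so that the lines merge at time $0$, and use the
coordinates
\[
y_{p'}-y_p=2b_{pp'}+h_{p'q}-h_{pq},\qquad -y_q=h_{pq}+h_{p'q}.
\]
A collision of $p$ and $p'$ before the lines merge gives the ray
$(-2,0)$. The ordered partitions $q\,|\,pp'$, $q\,|\,p\,|\,p'$,
$qp\,|\,p'$ and $p\,|\,q\,|\,p'$ of the points on the merged line give
the rays $(0,2)$, $(2,2)$, $(3,1)$ and $(4,0)$. The remaining three rays
are $(3,-1)$, $(2,-2)$ and $(0,-2)$. This is the fan of the octagon
$W_{(2,1)}$.
\end{example}

We now come to the compatibility with fibers. For a member $B$ of height
$j$ and $p\in|B|$,
\begin{equation}\label{eq:split}
y_p=\sum_{q\in|B|\setminus\{p\}}h_{pq}+\sum_{q\in T_j\setminus|B|}h_{pq}.
\end{equation}
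The first sum is the score of $p$ in the fiber $B$. By~\eqref{eq:h}, the
second involves only members of smaller height, and members strictly
containing $B$ with the orders on their children. Once these are known,
the scores inside $B$ are known too. The next proposition uses them to
find the birth time and the children of $B$.

A \emph{cut} of a bracket $B$ is a nonempty proper subset $A\subset|B|$
with the following property: if $p>q$ are siblings in $|B|$ and
$q\in A$, then $p\in A$. We write $A':=|B|\setminus A$ and
\begin{equation}\label{eq:L}
L_A:=\frac1{\#A\cdot\#A'}\Big(\sum_{p\in A}y_p
-\sum_{p\in A,\ q\in T_j\setminus|B|}h_{pq}
+\sum_{p\in A,\ q\in A'}a_{pq}\Big).
\end{equation}

\begin{proposition}\label{birth}
Let $\beta\in K(\calB)$, and let $B$ be a member which is not a path.
Then
\begin{equation}\label{eq:max}
\beta(B)=\max\big(\{\beta(\pi B)\}\cup\{L_A\ |\ A\text{ a cut of }B\}\big).
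\end{equation}
The term $\beta(\pi B)$ attains the maximum if and only if $B$ is bound.
The term $L_A$ attains it if and only if $A$ is the union of the tops of
an upward closed set of children of $B$. Given the members of smaller
height, the set of terms attaining the maximum determines the children
of $B$ and their order.
\end{proposition}

\begin{proof}
The assertion about $\beta(\pi B)$ is (T2) and Lemma~\ref{alive}. Since
$h$ is antisymmetric, \eqref{eq:split} shows that $L_A$ is the average
of the numbers $h_{pq}+a_{pq}$ over $p\in A$ and $q\in A'$. For such a
pair,
\[
h_{pq}+a_{pq}\ \le\ b_{pq}\ \le\ \beta(B).
\]
Consider the first inequality. If $p$ and $q$ are siblings, then $p>q$,
so $\sigma_{pq}=1$ and equality holds. Otherwise it follows
from~\eqref{eq:h} and~\eqref{eq:gap}, with equality if and only if
$\sigma_{pq}\ne-1$. The second inequality is an equality if and only if
$B_{pq}=B$, that is, $p$ and $q$ lie in different children.

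Hence $L_A\le\beta(B)$. Equality holds if and only if no child meets
both $A$ and $A'$, and no child meeting $A$ is smaller than a child
meeting $A'$. This is the stated condition. Every nonempty proper upward
closed set of children gives a cut, by Lemma~\ref{signs}. If $B$ is
free, such a set exists by Lemma~\ref{children}. So some term always
attains the value $\beta(B)$, which proves~\eqref{eq:max}.

For $p,q\in|B|$, write $q\preceq p$ if each cut that attains the maximum
and contains $q$ also contains $p$. By what we have proved, the
equivalence classes of this preorder are the tops of the children, and
it induces their order. We also know whether $B$ is bound, so
Lemma~\ref{children} tells us the bracket over which each child lies.
\end{proof}

\part{Polytopes and moduli spaces}

\section*{Reminders}

We use two standard facts of convex geometry.

The first is the wall criterion~\cite[\S6.1]{CLS}. Let $\Sigma$ be a
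complete fan in $V$, and let $\Psi:V\to\bbR$ be linear on each cone. For
each wall choose an affine segment $z:[-1,1]\to V$ with $z(0)$ in the
relative interior of the wall, and with $z([-1,0))$ and $z((0,1])$ in
the interiors of the two adjacent maximal cones. Put
\begin{equation}\label{eq:kappa}
\kappa(\Psi):=\Psi(z(1))+\Psi(z(-1))-2\Psi(z(0)).
\end{equation}
If $\kappa(\Psi)>0$ for every wall, then $\Psi$ is the support function
of a polytope in $V^*$ whose normal fan is $\Sigma$.

The second concerns the moment map~\cite[\S4.2]{Ful}. For a polytope
$F\subset V^*$ put
\[
\mu_F(y):=\frac{\sum_v e^{\langle v,y\rangle}\,v}{\sum_v e^{\langle v,y\rangle}},
\qquad y\in V,
\]
where $v$ runs over the vertices of $F$. Let $V_F\subset V$ be the
subspace of vectors that are constant on $F$. Then $\mu_F$ induces a
bijection from $V/V_F$ to the relative interior of $F$. If $F$ is a face
of a polytope, $V_F$ is the linear span of its normal cone.

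\section{Bottman's conjecture}\label{sec:polytopes}

Let $N$ be the number of vertices of $T$, including the root. The
\emph{weight} of a bracket $I$ of height $j$ is
\[
w(I):=(k-j)N+\#I .
\]
So brackets of smaller height are heavier, and among brackets of the
same height the larger ones are heavier. In this section $I$ and $J$
denote brackets of $T$ that are not paths. We do not claim that each
$\tau_I$ is convex. The following lemma says that it can bend the wrong
way only across a wall where a heavier one bends.

\begin{lemma}\label{bend}
Fix a wall of $\Sigma_T$, and define $\kappa$ by~\eqref{eq:kappa}.
\begin{itemize}
\item[(i)] If $\kappa(\tau_J)=0$ for all $J$ with $w(J)>w(I)$, then
$\kappa(\tau_I)\ge0$.
\item[(ii)] There is an $I$ with $\kappa(\tau_I)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\calB^-\neq\calB^+$ be the bracketings of the two adjacent maximal
cones. Each $\tau_J$ is affine on both halves of the segment $z$, so it
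is affine on the whole segment if and only if $\kappa(\tau_J)=0$.

Suppose that $\kappa(\tau_J)=0$ whenever $w(J)>m$. We prove the
following three claims by descending induction on $m$.
\begin{itemize}
\item[(a)] The bracketings $\calB^-$ and $\calB^+$ have the same members
of weight at least $m$. Those of weight greater than $m$ have the same
children in both, with the same order.
\item[(b)] If $w(I)=m$, then $\kappa(\tau_I)\ge0$.
\item[(c)] If $B$ is a member of weight $m$ and $\kappa(\tau_B)=0$, then
$B$ has the same children in $\calB^-$ and $\calB^+$, with the same
order.
\end{itemize}
The second sentence of (a) is claim (c) for larger weights. The first
follows from it, since each member is maximal or is a child of a heavier
member.

Let $w(I)=m$. If $I$ is not a member, then by (a) the bracket $\hat I$
is the same on both sides, and it is heavier than $I$. So
$\tau_I=\tau_{\hat I}$ along the segment, and $\kappa(\tau_I)=0$.

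Now let $I=B$ be a member, of height $j$. The cuts of $B$ do not depend
on the bracketing. We claim that each term in~\eqref{eq:max} is affine
on the whole segment.
\begin{itemize}
\item The coordinates $y_p$ are linear on $V$.
\item The term $\beta(\pi B)$ is $\tau_{\pi B}$, with $\pi B$ heavier
than $B$. If $\pi B$ is a path, this term is $-\infty$ and we omit it.
\item Each $a_{pq}$ is zero or equals $\tau_J$ for $J=B_{\bar p\bar q}$.
This member has smaller height, so it is heavier than $B$ and is the
same on both sides.
\item If $p\in|B|$ and $q\in T_j\setminus|B|$, then $B_{pq}$ strictly
contains $B$. By (a), both $B_{pq}$ and $\sigma_{pq}$ are the same on
the two sides. So $h_{pq}=\sigma_{pq}(\tau_{B_{pq}}-a_{pq})$ is affine.
\end{itemize}
By~\eqref{eq:L}, the claim follows.

Proposition~\ref{birth} now expresses $\tau_B$ as the maximum of one and
the same family of affine functions at every point of the segment other
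than the midpoint, and hence also at the midpoint by continuity. So
$\tau_B$ is convex on the segment, which proves (b).

If $\kappa(\tau_B)=0$, the difference between $\tau_B$ and any term of
the maximum is a nonnegative affine function on $[-1,1]$. If it vanishes
at an interior point, it vanishes identically. Therefore the same terms
attain the maximum at $z(-\frac12)$ and at $z(\frac12)$. The last
assertion of Proposition~\ref{birth} gives (c).

Part (i) is claim (b). If all $\kappa(\tau_I)$ vanished, then $\calB^-$
and $\calB^+$ would have the same members and the same ordered sets of
children. They would be equal by Lemma~\ref{signs}. This proves (ii).
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a $k$-tree with $N$ vertices which is not linear. For every
sufficiently large integer $M$, the function
\[
\Psi:=\sum_I M^{w(I)}\,\tau_I
\]
is the support function of a rational polytope $P_T\subset V^*$ with
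normal fan $\Sigma_T$. The polytope $P_T$ has dimension $N-k-2$, and its
face poset is isomorphic to $W_T$.
\end{theorem}

\begin{proof}
By Theorem~\ref{fan}, $\Psi$ is linear on each cone of $\Sigma_T$. For a
given wall, $\kappa(\Psi)$ is a polynomial in $M$. By Lemma~\ref{bend}
it is nonzero and its leading coefficient is positive. There are
finitely many walls, so for large $M$ we have $\kappa(\Psi)>0$ for all
of them, and the wall criterion applies. The face poset of the resulting
polytope is opposite to the poset of cones of $\Sigma_T$, so it is
$W_T$.

The vertices of $P_T$ are the linear forms that give $\Psi$ on the
maximal cones. They are rational, because~\eqref{eq:h} has integer
coefficients. Finally, $\dim V=N-k-1$. The smallest cone
$\overline K(\calB_0)$ is a line, since the lowest maximal bracket that
is not a path is free in $\calB_0$ and all higher ones are bound. So
$\dim P_T=N-k-2$.
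\end{proof}

If $T$ is linear, then $W_T$ has one element and we let $P_T$ be a
point. Taking $T=T_\bfn$ we obtain:

\begin{corollary}[Bottman's conjecture]\label{bottman}
For every $r\ge1$ and every nonzero $\bfn\in\bbN^r$, the
$2$-associahedron $W_\bfn$ is the face poset of a convex lattice
polytope. For $\bfn\neq(1)$ this polytope has dimension
$n_1+\dots+n_r+r-3$.
\end{corollary}

\begin{remark}
The scores of vertices of height less than $k$ depend only on the
truncated history. So the coordinate projection that forgets height $k$
is a map of fans $\Sigma_T\to\Sigma_{T_{\le k-1}}$. For $k=2$ it induces
Bottman's forgetful map from $W_\bfn$ to the associahedron on $r$
letters.
\end{remark}

\section{Moduli spaces of witch curves}\label{sec:witch}

A \emph{configuration} of $T$ is a family of real numbers $x_p$, indexed
by the vertices of positive height, which is strictly increasing along
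siblings. For $T=T_\bfn$ these are the abscissae of the lines and the
ordinates of the marked points. We first describe the limits of
configurations.

\begin{definition}
A \emph{system of screens} $\xi$ for a bracketing $\calB$ assigns to
each member $B$ that is not a path a real function $\xi_B$ on its
children. This function is strictly increasing with respect to $<$ and
is taken up to an additive constant. For $p\in|B|$ we write $\xi_B(p)$
for its value on the child containing $p$.
\end{definition}

Let $\Lambda(\calB)$ be the vector space of all functions $\beta$
satisfying (T2). It is the linear span of $K(\calB)$, and it acts on
systems of screens by $\xi_B\mapsto e^{\beta(B)}\xi_B$. Let
$\calM(\calB)$ be the set of orbits, and put
\[
\overline\calM_T:=\coprod_{\calB\in W_T}\calM(\calB).
\]
The stratum $\calM(\calB_0)$ consists of the configurations modulo
translations in each height and simultaneous dilation.

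We say that configurations $x^\nu$ \emph{converge} to a system of
screens $\xi$ for $\calB$ if there are $\beta^\nu\in\Lambda(\calB)$ such
that, for every member $B$ that is not a path,
\begin{equation}\label{eq:conv}
\beta^\nu(B^+)-\beta^\nu(B)\to\infty
\quad\text{and}\quad
e^{-\beta^\nu(B)}(x^\nu_p-x^\nu_q)\to\xi_B(p)-\xi_B(q)
\end{equation}
for all $p,q\in|B|$. Every $\xi$ is such a limit. Indeed, choose
$\beta\in K(\calB)$ and representatives of the $\xi_B$, and put
\[
x^\nu_p:=\sum_B e^{\nu\beta(B)}\xi_B(p),
\]
summed over the members that are not paths and have $p\in|B|$. For large
$\nu$ this is a configuration by Lemma~\ref{signs}, and~\eqref{eq:conv}
holds with $\beta^\nu=\nu\beta$.

For $T=T_\bfn$, the set $\overline\calM_T$ is Bottman's moduli space
$\overline{2\calM}_\bfn$ of stable witch curves~\cite{B2}. The members
of height one that are not paths are the interior vertices of the seam
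tree. The free members of height two are the components with one seam,
and the bound ones are the components with several seams.
Condition~\eqref{eq:conv} is Gromov convergence of smooth curves, with
$e^{\beta^\nu(B)}$ the dilation factors of the reparametrizations. We
shall use the main theorem of~\cite{B2}: the space
$\overline{2\calM}_\bfn$ has a compact metrizable topology whose
convergent sequences are the Gromov convergent ones.

\subsection{The analytic score}
Let $\xi$ be a system of screens for $\calB$. For distinct $p,q\in T_j$
put $\Delta_{pq}:=\xi_{B_{pq}}(p)-\xi_{B_{pq}}(q)$. Define positive
numbers $d_{pq}$, by induction on the height, and real numbers $g_{pq}$
by
\begin{align*}
d_{pq}&:=\sqrt{\Delta_{pq}^2+d_{\bar p\bar q}^2},&
g_{pq}&:=\arsinh\frac{\Delta_{pq}}{d_{\bar p\bar q}}&&
\text{if }\sigma_{pq}=0,\\
d_{pq}&:=|\Delta_{pq}|,&
g_{pq}&:=\sigma_{pq}\log\frac{2|\Delta_{pq}|}{d_{\bar p\bar q}}&&
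\text{if }\sigma_{pq}\ne0.
\end{align*}
Here $d_{\bar p\bar q}$ stands for $1$ if $p$ and $q$ are siblings. Put
$Y_p(\xi):=\sum_qg_{pq}$. Since $g$ is antisymmetric, $Y(\xi)\in V$.

The action of $\beta\in\Lambda(\calB)$ multiplies $\Delta_{pq}$ and
$d_{pq}$ by $e^{b_{pq}}$; for $d_{pq}$ this uses~\eqref{eq:zero} and
(T2). So it adds $h_{pq}$ to $g_{pq}$, and
\begin{equation}\label{eq:equiv}
Y(\beta\cdot\xi)=Y(\xi)+y(\beta),
\end{equation}
where $y:\Lambda(\calB)\to V$ is the linear map given by~\eqref{eq:h}.

\begin{lemma}\label{legendre}
The map $Y$ is a bijection from the set of systems of screens for
$\calB$ to $V$.
\end{lemma}

\begin{proof}
Given $y\in V$, we solve $Y(\xi)=y$ for one member $B$ at a time, in
order of decreasing weight. Let $B$ have height $j$. When we reach it,
the numbers $d_{\bar p\bar q}$ are known for all $p,q\in T_j$, and so are
the $g_{pq}$ with $p\in|B|$ and $q\in T_j\setminus|B|$. As
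in~\eqref{eq:split}, the equation $Y(\xi)=y$ forces, for each child $D$
of $B$,
\begin{equation}\label{eq:child}
\sum_{p\in|D|,\ q\in|B|\setminus|D|}g_{pq}=c_D,\qquad\text{where}\quad
c_D:=\sum_{p\in|D|}\Big(y_p-\sum_{q\in T_j\setminus|B|}g_{pq}\Big).
\end{equation}
Conversely, for $D=[p]$ this equation says that $Y_p(\xi)=y_p$. The
numbers $c_D$ add up to zero. This follows from~\eqref{eq:child} for $B$
as a child of $B^+$, or from $y\in V$ if $B$ is maximal. It remains to
show that~\eqref{eq:child} has exactly one solution $\xi_B$. This is
clear if $B$ has only one child.

List each pair of children once as $(D,D')$, with $D>D'$ if they are
comparable. Regard $\sum_{p\in|D|,\,q\in|D'|}g_{pq}$ as a function of
$\Delta=\xi_B(D)-\xi_B(D')$. If $D>D'$, it is a positive multiple of
$\log\Delta$ plus a constant, on $\Delta>0$. Otherwise it is a sum of
functions $\arsinh(\Delta/d)$, on $\bbR$. Let $\phi_{DD'}$ be a
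primitive of it. The solutions of~\eqref{eq:child} are the critical
points of
\[
\sum_{(D,D')}\phi_{DD'}\big(\xi_B(D)-\xi_B(D')\big)-\sum_Dc_D\,\xi_B(D)
\]
on the open convex cone of increasing functions modulo constants. This
function is strictly convex, extends continuously to the closed cone,
and grows faster than linearly. So it has a unique minimum on the closed
cone. At a boundary point, its derivative towards an interior point is
$-\infty$. The minimum is therefore interior, and it is the only
critical point.
\end{proof}

\subsection{The homeomorphism}
Let $F(\calB)$ be the face of $P_T$ corresponding to $\calB$. Its normal
cone spans $y(\Lambda(\calB))$. By~\eqref{eq:equiv}, the formula
\[
\Theta(\xi):=\mu_{F(\calB)}\big(Y(\xi)\big),\qquad \xi\in\calM(\calB),
\]
defines a map $\Theta:\overline\calM_T\to P_T$.

\begin{theorem}\label{theta}
For every $k$-tree $T$, the map $\Theta$ is a bijection which takes
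$\calM(\calB)$ onto the relative interior of $F(\calB)$. If
configurations $x^\nu$ converge to $\xi$, then
$\Theta(x^\nu)\to\Theta(\xi)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{legendre} and~\eqref{eq:equiv}, $Y$ induces a bijection
from $\calM(\calB)$ to $V/y(\Lambda(\calB))$. The first assertion now
follows from the property of the moment map recalled above.

Let $x^\nu$, $\beta^\nu$ and $\xi$ be as in~\eqref{eq:conv}. For large
$\nu$, $\beta^\nu$ is a strict timing of $\calB$. We write $a^\nu$,
$b^\nu$, $h^\nu$ for the associated quantities, and $\sigma$ for the
signs of $\calB$. For siblings,
\[
d_{pq}(x^\nu)=|x^\nu_p-x^\nu_q|,\qquad
g_{pq}(x^\nu)=\sigma_{pq}\log\big(2|x_p^\nu-x_q^\nu|\big).
\]
For other pairs,
\[
d_{pq}(x^\nu)^2=(x^\nu_p-x^\nu_q)^2+d_{\bar p\bar q}(x^\nu)^2,\qquad
g_{pq}(x^\nu)=\arsinh\frac{x^\nu_p-x^\nu_q}{d_{\bar p\bar q}(x^\nu)} .
\]
For these other pairs, $b^\nu_{pq}=a^\nu_{pq}$ if $\sigma_{pq}=0$, while
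$b^\nu_{pq}-a^\nu_{pq}\to\infty$ if $\sigma_{pq}\neq0$,
by~\eqref{eq:gap}. Induction on the height gives
$e^{-b^\nu_{pq}}d_{pq}(x^\nu)\to d_{pq}(\xi)$. Since
$\arsinh s=\sgn(s)\log(2|s|)+o(1)$ as $|s|\to\infty$, we obtain in all
cases
\[
g_{pq}(x^\nu)=h^\nu_{pq}+g_{pq}(\xi)+o(1).
\]
Summing over $q$ gives
\begin{equation}\label{eq:asym}
Y(x^\nu)=y(\beta^\nu)+Y(\xi)+o(1).
\end{equation}

All vertices of $F(\calB)$ take the same value on $y(\beta^\nu)$. Let
$v$ be one of them, and let $v'$ be a vertex of $P_T$ outside
$F(\calB)$. The linear form $\beta\mapsto\langle v-v',y(\beta)\rangle$
is nonnegative on $\overline K(\calB)$ and positive on $K(\calB)$. Fix
$\beta_0\in K(\calB)$. For each $R>0$ we have
$\beta^\nu-R\beta_0\in\overline K(\calB)$ for large $\nu$. Hence
$\langle v-v',y(\beta^\nu)\rangle\to\infty$. By~\eqref{eq:asym}, the
vertices outside $F(\calB)$ contribute nothing to the limit of
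$\Theta(x^\nu)=\mu_{P_T}(Y(x^\nu))$, and this limit is
$\mu_{F(\calB)}(Y(\xi))=\Theta(\xi)$.
\end{proof}

\begin{corollary}\label{witch}
For every nonzero $\bfn\in\bbN^r$, the map $\Theta$ is a homeomorphism
from the moduli space $\overline{2\calM}_\bfn$ of stable witch curves to
the convex polytope $P_{T_\bfn}$, and it takes strata to open faces. In
particular, $\overline{2\calM}_\bfn$ is a closed ball, and its strata
are the cells of a regular CW decomposition.
\end{corollary}

\begin{proof}
Choose a metric on $\overline{2\calM}_\bfn$, and let $\xi^\nu\to\xi$.
Each $\xi^\nu$ is a limit of configurations. So by Theorem~\ref{theta}
there is a configuration $x^\nu$ within distance $1/\nu$ of $\xi^\nu$
such that $\Theta(x^\nu)$ is within distance $1/\nu$ of
$\Theta(\xi^\nu)$. Then $x^\nu\to\xi$, hence
$\Theta(x^\nu)\to\Theta(\xi)$, and hence
$\Theta(\xi^\nu)\to\Theta(\xi)$. Thus $\Theta$ is a continuous bijection
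from a compact space to a Hausdorff space.
\end{proof}

Our argument does not decide whether the velocity fan of~\cite{BBP} is
itself the normal fan of a polytope. It would also be interesting to
find smaller weights than those of Theorem~\ref{main}, and with them
closed formulas for the vertices like Loday's.

\end{document}
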